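\documentclass[aip,cha,reprint]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathbf{d}_{p}}

\begin{document}

\title{Digit replacement under quasiperiodic forcing: Strange nonchaotic attractors with prescribed dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The digit replacement map is known to produce aperiodic motion with zero Lyapunov exponent, but the fractal character of its attractors was left open. We drive the map with an irrational rotation, solve it exactly, and determine which dimensions its attractor can have. For every irrational frequency, every triple $1\le D_1\le D_H\le D_B\le2$ of information, Hausdorff and box dimensions is realized by a strange nonchaotic attractor that attracts all orbits. If the forcing of the $k$-th digit has subexponentially many jumps and orbits converge as $t^{-\gamma}$, with $0<\gamma<1$, then $D_B\le2-\gamma$. For frequencies of Roth type this is the only additional restriction. For all other frequencies the value $D_1=2-\gamma$ is impossible.
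\end{abstract}

\maketitle

\begin{quotation}
An attractor can be geometrically strange although the motion on it is not chaotic.\cite{GOPY} For such attractors in the plane, numerical work suggested information dimension one and box dimension two,\cite{DGO} and these values have since been proved in several models.\cite{Jager,GJ,FGJ,FW} This article shows that much more can happen when the attraction is slower than exponential. We use a map that overwrites one digit of the state at each step\cite{GM} and let a rotating phase select the digit. Three different dimensions of the attractor can then be chosen in advance. We also find the exact limit that the speed of attraction imposes on this choice.
\end{quotation}

\section{Introduction}

A quasiperiodically forced map is a skew product $(\theta,x)\mapsto(\theta+\omega,f_\theta(x))$, where $\theta$ lies on the circle $\T=\mathbb{R}/\mathbb{Z}$ and $\omega$ is irrational. We call an attracting invariant graph a strange nonchaotic attractor (SNA) if its Lyapunov exponent is not positive and it does not agree almost everywhere with a continuous curve on any interval.

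Garc\'{\i}a-Morales\cite{GM} introduced the digit replacement map and used it to design aperiodic attractors with zero Lyapunov exponent. He pointed out their analogy with SNAs without establishing that they are fractal. In his aperiodic model a fixed number $m$ of leading digits in radix $p$ are rewritten cyclically. An orbit therefore takes at most $p^m$ values, and orbits that differ in later digits never converge.

Here all digits are rewritten, on a quasiperiodic schedule. The Lyapunov exponent remains zero, but every orbit now converges to one graph. We bound the dimensions of this graph in terms of the rate of attraction, the complexity of the forcing and the arithmetic of $\omega$ (Theorem 1). For almost every $\omega$, all values allowed by the bounds are attained by SNAs (Theorem 2). If the complexity of the forcing is unrestricted, every ordered triple of dimensions in $[1,2]$ occurs for every irrational $\omega$ (Theorem 3).

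Section \ref{form} defines the map and the quantities we study. Section \ref{ana} solves the map, proves the bounds, constructs the attractors and compares them with known SNAs.

\section{Formulation of the map}\label{form}

Fix an integer radix $p\ge2$. Throughout, $\log$ means $\log_p$. The digit function and the digit replacement map are\cite{GM}
\begin{align}
\dd(k,x)&=\lfloor p^{-k}x\rfloor-p\lfloor p^{-k-1}x\rfloor,\nonumber\\
x_{t+1}&=x_t+p^{j_t}\big(\dd(k_t,\mu_t)-\dd(j_t,x_t)\big).\label{gm}
\end{align}
We take $x\in[0,1)$ and call $\dd(-k,x)$, for $k\ge1$, the $k$-th digit of $x$. An \emph{arc} is a half-open interval $[y,y')$ of $\T$. Lebesgue measure is denoted by $|\cdot|$ and distance to the nearest integer by $\|\cdot\|$.

A \emph{forcing} consists of disjoint nonempty \emph{windows} $W_1,W_2,\ldots\subset\T$ and functions $w_k:W_k\to\{0,\ldots,p-1\}$. Each $W_k$ must be a finite union of arcs on each of which $w_k$ is constant. Let $N_k$ be the least number of such arcs. With $\theta_t=\theta_0+t\omega$, we study
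\begin{equation}
x_{t+1}=x_t+p^{-k}\big(w_k(\theta_t)-\dd(-k,x_t)\big)\quad\text{if }\theta_t\in W_k,\label{map}
\end{equation}
and $x_{t+1}=x_t$ if $\theta_t$ lies in no window. This is Eq.~(\ref{gm}) with $j_t=-k$, $k_t=0$ and $\mu_t=w_k(\theta_t)$. An idle step corresponds to $j_t=k_t=\mu_t=0$.

Let $\Delta_t$ be the supremum of $|x_t-x_t'|$ over all pairs of orbits with a common initial phase. The \emph{attraction exponent} and the \emph{complexity of the forcing} are
\begin{equation}
\gamma=\liminf_{t\to\infty}\frac{-\log\Delta_t}{\log t},\qquad
\sigma=\limsup_{k\to\infty}\frac{\log N_k}{k}.
\end{equation}
We call a forcing \emph{simple} if $\sigma=0$.

By a \emph{denominator} we mean the denominator $q_s$ of a continued fraction convergent of $\omega$. These satisfy\cite{Khinchin} $\|q_s\omega\|<1/q_{s+1}\le1/q_s$. We put
\begin{equation}
\xi=\limsup_{s\to\infty}\frac{\log q_{s+1}}{\log q_s}\in[1,\infty].
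\end{equation}
The frequency is of \emph{Roth type} if $\xi=1$. This holds for almost every $\omega$ and for every algebraic irrational.\cite{Khinchin,Roth}

The attractor will be a graph $\Gamma$ carrying a natural probability measure $\nu$. An \emph{$n$-square} is a square of the grid of side $p^{-n}$ in the $(\theta,x)$ plane, and an \emph{$n$-column} is an arc of the corresponding grid on $\T$. Balls are closed and are taken in the maximum norm. We write $D_H$ and $D_B$ for the Hausdorff and box dimensions of $\Gamma$, and $\overline D_B$ for its upper box dimension. The information dimension is
\[
D_1=\liminf_{n\to\infty}\frac1n\sum_{n\text{-squares }C}-\nu(C)\log\nu(C).
\]

We use two standard facts.\cite{Young,Falconer} First, suppose that $\log\nu(B(z,r))/\log r\to d$ as $r\to0$ for $\nu$-almost every $z$. Then $\nu$ is called \emph{exact dimensional}, and $D_1=d\le D_H\le\overline D_B$. Second, suppose that a probability measure on $\Gamma$ gives mass at most $p^{-nd+o(n)}$, uniformly, to the balls of radius $p^{-n}$ centered on $\Gamma$. Then $D_H\ge d$. This is the mass distribution principle.

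We say that an SNA has \emph{type} $(d_1,d_H,d_B)$ if $\nu$ is exact dimensional with $D_1=d_1$, if $D_H=d_H$, and if the box dimension exists and equals $d_B$.

\section{Analysis of the dynamics}\label{ana}

We begin with what holds for every forcing and then construct forcings with finer properties.

\subsection{Relaxation to an invariant graph}

Let $T_k$ be the least integer such that any $T_k$ consecutive points of any orbit of the rotation include a point of $W_k$. It is finite because $\omega$ is irrational. Since $T_k$ translates of $W_k$ cover $\T$, we have $T_k\ge1/|W_k|$. Define
\begin{align}
\ell_k(\theta)&=\min\{t\ge1:\theta-t\omega\in W_k\}\le T_k,\nonumber\\
\varphi_k(\theta)&=w_k\big(\theta-\ell_k(\theta)\omega\big),\qquad
\varphi=\sum_{k\ge1}p^{-k}\varphi_k.\label{phi}
\end{align}
Let $\Gamma$ be the graph of $\varphi$, and let $\nu$ be Lebesgue measure lifted to $\Gamma$.

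A digit keeps the last value written to it. The orbit is therefore explicit:
\begin{equation}
\dd(-k,x_t)=\begin{cases}\varphi_k(\theta_t),&\ell_k(\theta_t)\le t,\\ \dd(-k,x_0),&\ell_k(\theta_t)>t.\end{cases}
\end{equation}
Hence, for all initial conditions,
\begin{equation}
|x_t-\varphi(\theta_t)|\le p^{-n},\quad\Delta_t\le p^{-n}\quad\text{if }t\ge\max_{k\le n}T_k.\label{up}
\end{equation}
Thus \emph{$\Gamma$ attracts every orbit, uniformly}. In all our constructions infinitely many $w_k$ vanish identically. The $\varphi_k(\theta)$ are then the digits of $\varphi(\theta)$. Moreover $\varphi_k(\theta+\omega)$ equals $w_k(\theta)$ on $W_k$ and $\varphi_k(\theta)$ elsewhere, so $\Gamma$ is invariant.

If $t<T_k$, some run of $t$ phases misses $W_k$ and leaves the $k$-th digit untouched. Therefore
\begin{equation}
\Delta_t\ge p^{-k}\quad\text{if }t<T_k.\label{low}
\end{equation}
It follows that
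\begin{equation}
\frac1\gamma=\limsup_{k\to\infty}\frac{\log T_k}{k}.\label{gamma}
\end{equation}
Indeed, if $T_k=O(p^{\alpha k})$, then Eq.~(\ref{up}) gives $\Delta_t=O(t^{-1/\alpha})$, and Eq.~(\ref{low}) at $t=T_k-1$ gives the converse inequality. If the upper limit is a finite positive limit, we can apply both equations at the first $k$ with $T_k>t$ to obtain $\Delta_t=t^{-\gamma+o(1)}$.

Let $E_k$ be the set of the at most $2N_k$ endpoints of the arcs of $W_k$. The function $\varphi_k$ is constant on the arcs cut out by the \emph{break points}
\begin{equation}
e+t\omega,\qquad e\in E_k,\quad1\le t\le T_k.\label{break}
\end{equation}
So $\varphi$ is a uniform limit of step functions. Closing $\Gamma$ adds only countably many points and changes none of its dimensions. Also, $\varphi$ is Riemann integrable. By Weyl's equidistribution theorem and Eq.~(\ref{up}), every orbit is distributed according to $\nu$.

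\emph{The motion is not chaotic.} Each step is a piecewise translation in $x$. The right derivative of $x_t$ with respect to $x_0$ is thus $1$, and the Lyapunov exponent is zero.

The exponent $\lim t^{-1}\ln\Delta_t$ for finite separations is also zero. To see this, choose $k_0$ with $\sum_{k>k_0}|W_k|<\varepsilon$. One of the next $\lceil\varepsilon t\rceil$ windows has measure less than $1/t$, so Eq.~(\ref{low}) gives $\Delta_t\ge p^{-k_0-\lceil\varepsilon t\rceil}$.

Finally, the first $n$ digits of $x_0,\ldots,x_t$ are determined by those of $x_0$ and by the position of $\theta_0$ among $O(t)$ points. The number of orbit segments distinguishable at a fixed resolution grows at most linearly, so the topological entropy is zero.

\subsection{Upper bounds on the dimensions}

\textbf{Theorem 1.} \emph{Let $\omega$ be irrational, and consider a forcing with $\gamma>0$ and $\sigma<\infty$. Put $\beta=\sigma+1/\gamma$. Then}
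\begin{equation}
\overline D_B\le\max\{1,\,2-1/\beta\}.\label{boxbound}
\end{equation}
\emph{If the forcing is simple, then also}
\begin{equation}
D_1\le\max\{1,\,2-\gamma\xi\}.\label{infobound}
\end{equation}

Both bounds use the same count. Suppose that $\varphi_1,\ldots,\varphi_k$ are constant on each of $J$ disjoint intervals. Over each interval the graph has height at most $p^{-k}$. The part of $\Gamma$ over these intervals therefore meets at most
\begin{equation}
(p^n+2J)(p^{n-k}+2)\label{count}
\end{equation}
$n$-squares.

Take $\beta'>\max\{1,\beta\}$ and $k=\lfloor n/\beta'\rfloor$. By Eqs.~(\ref{gamma}) and (\ref{break}), the whole circle splits into $J\le2\sum_{l\le k}N_lT_l=O(p^n)$ such intervals. The count is $O(p^{2n-k})$, so $\overline D_B\le2-1/\beta'$. This proves Eq.~(\ref{boxbound}).

Now let $\sigma=0$ and $0<c<\min\{1,\gamma\xi\}$. Choose $\alpha>1/\gamma$ and $\xi'<\xi$ with $c\alpha<\xi'$. There are infinitely many denominators $q$ with $\|q\omega\|\le q^{-\xi'}$. For each of them put $n=\lceil\log q\rceil$ and $k=\lfloor cn\rfloor$. Then $T=\max_{l\le k}T_l=O(q^{c\alpha})$, and $E=\bigcup_{l\le k}E_l$ has $q^{o(1)}$ points.

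For $t\le T$, the point $t\omega$ is within $Tq^{-1-\xi'}$ of a multiple of $1/q$. All break points of $\varphi_1,\ldots,\varphi_k$ thus lie within that distance of $E+\mathbb{Z}/q$. This neighborhood has measure at most $q^{c\alpha-\xi'+o(1)}$, which tends to zero. Its complement consists of at most $q^{1+o(1)}$ intervals.

By Eq.~(\ref{count}), at most $p^{(2-c)n+o(n)}$ squares carry mass $1-o(1)$. The remaining mass contributes $o(n)$ to the entropy, since there are $O(p^{2n})$ squares in all. Hence $D_1\le2-c$, and Eq.~(\ref{infobound}) follows. $\square$

\subsection{Design of the digits}

Choose integers $0\le n_0<n_1<\cdots$. The positions $n_{i-1}<k\le n_i$ form the $i$-th \emph{block}, of length $L_i=n_i-n_{i-1}$. To this block we assign positive integers $m_i$, $K_i$ and $u_i\le v_i<L_i$, and we write
\[
G_i=K_i+v_i,\qquad M_i=m_ip^{G_i}.
\]
The aim is for the block to read the phase $m_i\theta$. Its digits are written at different times, so they read slightly different phases. We use the modular Gray code\cite{Knuth} to make this harmless.

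For $y\in\T=[0,1)$, let $z_l$ be the $(K_i+l)$-th digit of $y$ for $l\ge1$, and let $z_0=0$. Put $g_l=(z_l-z_{l-1})\bmod p$. Define a word of length $L_i$ by
\begin{equation}
P_i(y)=\begin{cases}(g_1,\ldots,g_{v_i},0,\ldots,0),&y<p^{-K_i},\\(g_1,\ldots,g_{u_i},0,\ldots,0),&y\ge p^{-K_i}.\end{cases}
\end{equation}
We call $[0,p^{-K_i})$ the \emph{key}, and we call the grid arcs of length $p^{-G_i}$ the \emph{cells} of level $i$. The word is constant on each cell and has three further properties.

\begin{itemize}
\item[(a)] Each possible string of its first $u_i$ letters occurs on a set of measure $p^{-u_i}$.
\item[(b)] The $p^{v_i}$ cells in the key carry distinct words.
\item[(c)] The words on adjacent cells differ in at most one letter.
\end{itemize}

Properties (a) and (b) hold because $(z_1,\ldots,z_l)\mapsto(g_1,\ldots,g_l)$ is a bijection. For (c), passing to the next cell raises a final segment $z_l,\ldots,z_{v_i}$ by $1$ modulo $p$, and this changes only $g_l$. The key is entered or left only at multiples of $p^{-K_i}$. There the word passes from $(p-1,0,\ldots,0)$ to $(0,\ldots,0)$, whichever case applies on either side.

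For $k=n_{i-1}+l$ in block $i$, let $w_k(\theta)$ be the $l$-th letter of $P_i(m_i\theta)$. For $k\le n_0$, let $w_k=0$. We impose the following conditions, with constants $0\le\zeta<1$, $0\le\rho\le\rho'\le1$ and $\kappa\ge0$.

\begin{itemize}
\item[(C1)] $L_i\to\infty$, $L_i/n_i\to0$, $\log m_{i+1}/\log m_i\to1$, and $n_i/\log m_i\to\zeta$.
\item[(C2)] $u_i/L_i\to\rho$ and $v_i/L_i\to\rho'$.
\item[(C3)] $\sum_ip^{-K_i}<\infty$, and as $j\to\infty$,
\[
\sum_{i\le j}\Big|\frac{K_i}{\log m_j}-\kappa\frac{L_i}{n_j}\Big|\to0.
\]
\item[(C4)] $m_{i+1}\ge8M_i$, and $T_k\|m_i\omega\|\le p^{-G_i}/8$ for all $k$ in block $i$.
\end{itemize}

Let $A_i(\theta)$ be the word formed by the $\varphi_k(\theta)$ in block $i$. By Eq.~(\ref{phi}) and (C4), each of its letters is the corresponding letter of $P_i$ at a point within $p^{-G_i}/8$ of $m_i\theta$. These points lie in at most two adjacent cells. By (c), any mixture of the two words is one of them. Thus, for every $\theta$,
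\begin{equation}
A_i(\theta)=P_i(y)\ \text{ for some $y$ with }\|y-m_i\theta\|\le p^{-G_i}/8.\label{read}
\end{equation}
In particular, $A_i(\theta)=P_i(m_i\theta)$ when $m_i\theta$ is in the closed middle half of a cell.

The last digit of each block is zero. Truncations of $\varphi$ after digit $n_b$ are therefore multiples of $p^{1-n_b}$, while the tails lie in $[0,p^{-n_b})$. This gives
\begin{equation}
\begin{split}
&|\varphi(\theta)-\varphi(\theta')|>p^{-n_b}\\
&\qquad\text{if }A_i(\theta)\ne A_i(\theta')\text{ for some }i\le b.
\end{split}\label{sep}
\end{equation}

\subsection{Dimensions of the designed attractor}

\textbf{Proposition.} \emph{Under (C1)--(C4), $\Gamma$ is an SNA of type $(d_1,d_H,d_B)$, where}
\begin{align}
d_1&=1+\rho(1-\zeta),\qquad d_B=1+\rho'(1-\zeta),\nonumber\\
d_H&=\max\{d_1,\,d_B-\kappa\}.\label{dims}
\end{align}

The proof adapts the approximate squares used by Bedford and McMullen for self-affine carpets.\cite{Bedford,McMullen} Given a large $n$, let $a$ be the largest index with $M_a\le p^n$, and let $b$ be the largest index with $n_b\le n$. Since $m_i\le M_i\le m_{i+1}$, condition (C1) shows that $\log m_a$, $\log M_a$ and $n_b$ all equal $n+o(n)$. It also shows that $n_a$ and $n_{a+2}$ equal $\zeta n+o(n)$, and that $a+2\le b=o(n)$. Factors $C^b$ with $C$ constant are therefore $p^{o(n)}$. By (C4), $m_{a+2}>8p^n$.

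A \emph{period} of level $i$ is an arc $[l/m_i,(l+1)/m_i)$ with $l$ an integer. Let $I$ be an interval with $|I|\ge1/m_{i_1}$, and let each $B_i$ be a union of cells of level $i$. Then
\begin{equation}
\big|\{\theta\in I:m_i\theta\in B_i,\ i_1\le i\le i_2\}\big|\le|I|\prod_{i=i_1}^{i_2}3|B_i|.\label{ind}
\end{equation}
Indeed, $I$ is covered by at most $3|I|m_{i_1}$ periods of level $i_1$. Within them, the first condition selects intervals of total length at most $3|I||B_{i_1}|$. Each has length $1/M_{i_1}\ge1/m_{i_1+1}$, so the argument can be repeated on it.

\emph{1. Mass of a ball.} Consider the ball of radius $p^{-n}$ about $(\theta,\varphi(\theta))$. By Eq.~(\ref{sep}), each point $(\theta',\varphi(\theta'))$ in it has $A_i(\theta')=A_i(\theta)$ for all $i\le b$. Let $B_i$ consist of the cells whose first $u_i$ letters agree with those of $A_i(\theta)$, together with their neighbors. Then $m_i\theta'\in B_i$ by Eq.~(\ref{read}), and $|B_i|\le3p^{-u_i}$ by (a). Applying Eq.~(\ref{ind}) for $a+2\le i\le b$, we find that the ball has mass at most
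\begin{equation}
2p^{-n}\prod_{i=a+2}^{b}9p^{-u_i}=p^{-nd_1+o(n)},\label{mass}
\end{equation}
uniformly in $\theta$. In particular, $D_H\ge d_1$.

\emph{2. A covering estimate.} Call $i$ \emph{marked} for $\theta$ if $\|m_i\theta\|\le2p^{-K_i}$. By Eq.~(\ref{read}), $A_i$ takes at most $p^{u_i}$ values on the phases where $i$ is unmarked, and at most $p^{v_i}$ values in all.

For $S\subset\{1,\ldots,b\}$, let $\Theta_S$ be the set of phases whose marked indices up to $b$ are exactly those in $S$. Put
\[
f_j=\frac1{n_j}\sum_{i\in S,\ i\le j}L_i\in[0,1],\qquad\delta=\rho'-\rho.
\]
For $i\le a$, multiplication by $m_i$ maps an $n$-column onto an arc no longer than a cell. A column meeting $\Theta_S$ therefore satisfies $m_i\theta\in[-3p^{-K_i},3p^{-K_i})$ throughout, for each $i\in S$ with $i\le a$. Apply Eq.~(\ref{ind}) with $I=\T$, taking $B_i=\T$ for $i\notin S$. By (C3), the number of such columns is at most
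\[
p^n\,18^a\prod_{i\in S,\ i\le a}p^{-K_i}=p^{n(1-\kappa f_a)+o(n)}.
\]

Over one column, each $A_i$ with $i\le a$ takes at most three values, by Eq.~(\ref{read}). On $\Theta_S$, by (C2), the blocks $a<i\le b$ together take at most $p^{n[\rho(1-\zeta)+\delta(f_b-\zeta f_a)]+o(n)}$ values. Once all blocks up to $b$ are fixed, the graph has height at most $p^{-n_b}=p^{-n+o(n)}$. Hence the graph over $\Theta_S$ meets at most $p^{nF+o(n)}$ $n$-squares, uniformly in $S$, where
\begin{align}
F&=d_1+\delta(f_b-\zeta f_a)-\kappa f_a\nonumber\\
&=d_1+\delta(f_b-f_a)+f_a(d_B-\kappa-d_1).\label{F}
\end{align}

\emph{3. Information dimension.} The index $i$ is marked on a set of measure at most $4p^{-K_i}$. By (C3) and the Borel--Cantelli lemma, almost every phase has only finitely many marked indices.

Fix $i_0$ and consider the phases with no marked index beyond $i_0$. For them $f_a,f_b\to0$, so their graph meets at most $p^{nd_1+o(n)}$ $n$-squares. Among these squares, those of mass less than $p^{-n(d_1+\varepsilon)}$ have a total mass that is summable over $n$. A second use of the Borel--Cantelli lemma shows that almost every point lies, for all large $n$, in an $n$-square of mass at least $p^{-n(d_1+\varepsilon)}$. This square is contained in the ball of radius $p^{-n}$ about the point. Together with Eq.~(\ref{mass}), this proves that $\nu$ is exact dimensional with dimension $d_1$.

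\emph{4. Box dimension.} Since $f_bn_b-f_an_a\le n_b-n_a$, the first line of Eq.~(\ref{F}) gives $F\le d_B+o(1)$. Summing over the $2^b$ sets $S$ gives $\overline D_B\le d_B$.

For the converse, a period of level $i$ contains $p^{v_i}$ closed intervals that $\theta\mapsto m_i\theta$ maps onto the middle halves of the cells in the key. We call them \emph{cores}. The word $A_i$ is constant on each core, and by (b) it differs between the cores of one period. A core has length $1/(2M_i)\ge4/m_{i+1}$, so it contains a period of level $i+1$.

Every $n$-column contains a period of level $a+2$. Choosing nested cores, we realize $\prod_{i=a+2}^bp^{v_i}$ different sequences of words over that column. By Eq.~(\ref{sep}), the corresponding points of $\Gamma$ lie in different $n$-squares. Thus $\Gamma$ meets at least $p^{nd_B+o(n)}$ such squares, and $D_B=d_B$.

\emph{5. Hausdorff dimension from above.} Fix $\varepsilon>0$, and call $(n,S)$ \emph{good} if $f_b\le f_a+\varepsilon$. For a good pair, the second line of Eq.~(\ref{F}) gives $F\le d_H+\varepsilon$.

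Every phase belongs to $\Theta_S$ for good pairs with arbitrarily large $n$. To see this, form the sequence $f_j$ from all the marked indices of the phase, and take $n=n_j$ along a subsequence on which $f_j$ tends to its lower limit. Then $b=j$ and $a\to\infty$, so $f_b\le f_a+\varepsilon$ eventually.

For any $n_*$, the squares from the good pairs with $n\ge n_*$ therefore cover $\Gamma$. The sum of their sides raised to the power $d_H+2\varepsilon$ is at most $\sum_{n\ge n_*}2^bp^{-\varepsilon n+o(n)}$, which tends to zero as $n_*\to\infty$. Hence $D_H\le d_H$.

\emph{6. Hausdorff dimension from below.} We build a Cantor set from cores. Start with all $c_1=m_1$ periods of level $1$ and keep all their cores. For $i\ge2$, a core of level $i-1$ contains at least
\[
\frac{m_i}{2M_{i-1}}-2\ge\frac{m_i}{4M_{i-1}}
\]
periods of level $i$. Keep $c_i=\lceil m_i/(4M_{i-1})\rceil$ of them, with all their cores. Divide a unit mass equally at each stage, and lift the resulting measure to $\Gamma$. With $M_0=1$, a retained core of level $a$ has mass
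\[
\prod_{i\le a}\frac{1}{c_ip^{v_i}}\le\prod_{i\le a}\frac{4M_{i-1}p^{K_i}}{M_i}=p^{-n(1-\kappa)+o(n)},
\]
where the last step uses (C3). Conditional on this core, the words $A_i$ with $a<i\le b$ are independent, and each is uniform on $p^{v_i}$ values.

An interval of length $2p^{-n}\le2/M_a$ meets at most four cores of level $a$. By Eq.~(\ref{sep}), a ball of radius $p^{-n}$ centered on $\Gamma$ thus has mass at most
\[
p^{-n(1-\kappa)-n\rho'(1-\zeta)+o(n)}=p^{-n(d_B-\kappa)+o(n)}.
\]
So $D_H\ge d_B-\kappa$. With steps 1 and 5, this gives $D_H=d_H$.

\emph{7. Strangeness.} The values of $\varphi$ lie in the set of sums $\sum_ke_kp^{-k}$ with digits $e_k$ such that $e_{n_i}=0$ for all $i$. This set is closed and has measure zero, so it contains no interval. A continuous function that agrees with $\varphi$ almost everywhere on an interval takes its values in this set and must be constant. But every interval contains two cores of the same level with different words, which rules this out by Eq.~(\ref{sep}). $\square$

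\subsection{Strange nonchaotic attractors with prescribed dimensions}

It remains to meet (C1)--(C4). Fix $\zeta\in[0,1)$ and a target $1\le d_1\le d_H\le d_B\le2-\zeta$. By Eq.~(\ref{dims}), we should take
\[
\rho=\frac{d_1-1}{1-\zeta},\qquad\rho'=\frac{d_B-1}{1-\zeta},\qquad\kappa=d_B-d_H.
\]
Since $\kappa\le d_B-1=\rho'(1-\zeta)$, we have $\kappa+\zeta\rho'\le1$.

Suppose that frequencies $m_i$ and positive numbers $\zeta_i\to\zeta$ are given. Put
\[
H_i=\log(m_{i+1}/m_i),\qquad L_i=\lfloor\zeta_iH_i\rfloor,\qquad n_0=0.
\]
Assume that $H_i\ge i$, that (C1) holds, and that
\begin{equation}
\sum_{i\le j}\Big|\frac{H_i}{\log m_j}-\frac{L_i}{n_j}\Big|\to0.\label{prop}
\end{equation}
Let $h_i\ge3$ satisfy $h_i=o(H_i)$. Choose $\eta_i\to0$ so slowly that $|\zeta_i-\zeta|$, $(h_i+\log i)/H_i$ and $1/L_i$ are all $o(\eta_i)$. Set
\begin{align}
u_i&=1+\lfloor(1-\eta_i)\rho L_i\rfloor,\nonumber\\
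v_i&=1+\lfloor(1-\eta_i)\rho'L_i\rfloor,\label{recipe}\\
K_i&=\lceil2\log i\rceil+\lfloor(1-\eta_i)\kappa H_i\rfloor.\nonumber
\end{align}
Then (C2) holds. Condition (C3) follows from $p^{-K_i}\le i^{-2}$, $K_i/H_i\to\kappa$ and Eq.~(\ref{prop}). For large $i$ we have $v_i<L_i$ and
\begin{align}
G_i&\le(1-\eta_i)(1+|\zeta_i-\zeta|)H_i+2\log i+2\nonumber\\
&\le H_i-h_i.\label{slack}
\end{align}
In particular, $m_{i+1}\ge8M_i$. Conditions that hold for large $i$ suffice, because we may discard finitely many blocks by setting $w_k=0$ there and renumbering. We thus need only choose the frequencies and windows, and verify the second half of (C4).

\medskip
\textbf{Theorem 2.} \emph{Let $\omega$ be of Roth type. Let $0<\gamma<\infty$ and $0\le\sigma<\infty$, with $\beta=\sigma+1/\gamma>1$. A forcing with exponents $\gamma$ and $\sigma$ and an SNA of type $(d_1,d_H,d_B)$ exists if and only if}
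\begin{equation}
1\le d_1\le d_H\le d_B\le2-1/\beta.\label{range}
\end{equation}
\emph{It can be chosen so that each window is a single arc and $\Delta_t=t^{-\gamma+o(1)}$.}

Necessity follows from Theorem 1, the general inequalities between dimensions, and the bound $\nu(B(z,r))\le2r$.

For sufficiency, take $\zeta_i=\zeta=1/\beta$ and $h_i=3$. Let $m_1=1$, and let $m_{i+1}$ be the least denominator that is at least $p^im_i$. Then $H_i\ge i$ and $i=o(\log m_i)$. Because $\xi=1$, the denominators on either side of a large number $X$ are $X^{1+o(1)}$. Hence $\log m_{i+1}/\log m_i\to1$. Since $L_i=\zeta H_i+O(1)$, both (C1) and Eq.~(\ref{prop}) follow.

For large $i$, let $Q_i$ be the largest denominator not exceeding
\[
\min\{p^{n_i/\gamma},\ m_ip^{-G_i}/8\}.
\]
We have $\log m_i=\beta n_i+o(n_i)$, $G_i=o(n_i)$ and $\beta\ge1/\gamma$. Therefore $\log Q_i=n_i/\gamma+o(n_i)$.

Give each digit in block $i$ an arc of length $2/Q_i$ as its window. The series $\sum_iL_i/Q_i$ converges. After finitely many blocks are discarded, these arcs fit side by side and leave room for windows for the discarded digits.

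The points $t\omega$ with $0\le t<Q_i$ are the multiples of $1/Q_i$, each displaced in the same direction by less than $1/Q_i$. Their gaps are shorter than $2/Q_i$, so $Q_i/2\le T_k\le Q_i$. Consequently
\[
T_k\|m_i\omega\|\le Q_i/m_i\le p^{-G_i}/8,
\]
and the Proposition applies. Also $\log T_k/k\to1/\gamma$, which gives $\Delta_t=t^{-\gamma+o(1)}$.

Finally, $N_k\le|W_k|M_i+2=p^{\sigma k+o(k)}$. For the first digit of a block, $w_k$ is not constant on any arc longer than $1/m_i$, so $N_k\ge|W_k|m_i=p^{\sigma k+o(k)}$. The complexity is thus exactly $\sigma$. $\square$

\medskip
Taking $\sigma=0$ and comparing with Eq.~(\ref{infobound}) gives an arithmetic characterization. \emph{For $0<\gamma<1$, a simple forcing with attraction exponent $\gamma$ and $D_1=2-\gamma$ exists if and only if $\omega$ is of Roth type.}

As an example, let $\omega=(\sqrt5-1)/2$, $\gamma=1/2$ and $\sigma=0$. The $m_i$ and $Q_i$ are Fibonacci numbers, and any ordered triple in $[1,3/2]$ is available. The choice $\rho=1/4$, $\rho'=1$, $\kappa=1/4$ gives an SNA of type $(9/8,5/4,3/2)$. Its $k$-th digit is written on one arc, divided into only $p^{o(k)}$ pieces. The graph nevertheless oscillates with amplitude $p^{-k+o(k)}$ on intervals of length $p^{-2k}$ all around the circle. This fine structure is produced by the dynamics.

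If we allow more complicated forcings, the arithmetic restriction disappears.

\medskip
\textbf{Theorem 3.} \emph{For every irrational $\omega$ and every triple $1\le d_1\le d_H\le d_B\le2$, there is a forcing with $\gamma=\infty$ whose attractor is an SNA of type $(d_1,d_H,d_B)$.}

Take $\zeta=0$, $\zeta_i=1/(1+\log i)$, $Y_i=p^{i^2}$ and $m_1=1$. Given $m_i$, let $q'$ be the least denominator with $q'\ge Y_im_i$, and let $q$ be the preceding one. There are two cases.
\begin{itemize}
\item If $q'\le2Y_iY_{i+1}m_i$, set $m_{i+1}=q'$.
\item Otherwise, let $m_{i+1}$ be the least multiple of $q$ that is at least $Y_im_i$. Then $m_{i+1}<2Y_im_i$.
\end{itemize}
In both cases $m_{i+1}\le q'$, and $H_i$ is of order $i^2$. So $\log m_i$, $L_i$ and $n_i$ are of orders $i^3$, $i^2/\log i$ and $i^3/\log i$, and (C1) holds. In Eq.~(\ref{prop}), the indices $i\le j/\log j$ contribute $o(1)$. For the others, $L_i=(1+o(1))\zeta_jH_i$ uniformly. Hence $n_j=(1+o(1))\zeta_j\log m_j$, and Eq.~(\ref{prop}) follows.

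We claim that, for large $i$,
\begin{equation}
\|m_{i+1}\omega\|\le m_{i+1}/m_{i+2}=p^{-H_{i+1}}.\label{res}
\end{equation}
In the first case, $\|m_{i+1}\omega\|<1/m_{i+1}$, and $m_{i+2}\le m_{i+1}^2$ for large $i$. In the second case, $\|m_{i+1}\omega\|\le m_{i+1}\|q\omega\|<m_{i+1}/q'$. Moreover $q<Y_{i+1}m_{i+1}<q'$, so the next step uses the same $q'$, and $m_{i+2}\le q'$. This proves the claim.

The windows come from Krieger's marker argument,\cite{Krieger} which we recall. Let $V$ be a finite union of arcs that is met by any $R$ consecutive points of every orbit. Then, for any $L\ge1$, $V$ contains $L$ disjoint finite unions of arcs, each met by any $2LR$ consecutive points.

To prove this, let $\Psi$ be the first return map to $V$. It is a bijection and a translation on each of finitely many arcs. Cut $V$ into finitely many arcs $I_j$, so short that $I_j\cap(I_j+t\omega)=\emptyset$ for $1\le t\le LR$. Starting from $U_0=\emptyset$, put
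\[
U_j=U_{j-1}\cup\Big(I_j\setminus\bigcup_{|l|<L}\Psi^lU_{j-1}\Big),
\]
and let $U$ be the last of these sets. Distinct points of $U$ on one $\Psi$-orbit are at least $L$ steps apart, and every point of $V$ is fewer than $L$ steps from $U$. So $U,\Psi U,\ldots,\Psi^{L-1}U$ are disjoint, and each is met by any $2L-1$ consecutive visits to $V$, as required.

Start with $V=\T$. At stage $i$, apply this with $L=L_i+1$. Use $L_i$ of the sets as the windows of block $i$, and pass the remaining set to the next stage. Then
\[
T_k\le R_i=\prod_{l\le i}2(L_l+1),\qquad\log R_i=O(i\log i).
\]
We may therefore take $h_i=3+\log R_i=o(H_i)$. Equations (\ref{slack}) and (\ref{res}) give
\[
T_k\|m_i\omega\|\le R_ip^{-H_i}\le p^{-G_i}/8.
\]
The Proposition applies, and $\log T_k/k\to0$ gives $\gamma=\infty$. $\square$

\medskip
In Theorem 3, part of the fine structure has to be supplied by the forcing. Indeed, Theorem 1 requires $\sigma\ge1/(2-d_B)$ when $\gamma=\infty$ and $d_B>1$.

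The attractors of Theorems 2 and 3 have the following properties.
\begin{itemize}
\item They attract every orbit, and every orbit has the same statistics.
\item The Lyapunov exponent and the topological entropy are zero.
\item They are strange, and their three dimensions take prescribed values.
\end{itemize}

We now compare them with earlier work. SNAs were discovered by Grebogi, Ott, Pelikan and Yorke,\cite{GOPY} and Keller\cite{Keller} proved their existence in that model. Ding, Grebogi and Ott\cite{DGO} conjectured that $D_1=1$ and $D_B=2$. J\"ager\cite{Jager} and Gr\"oger and J\"ager\cite{GJ} established the type $(1,1,2)$ for pinched skew products with Diophantine frequency and large nonlinearity. Fuhrmann, Gr\"oger and J\"ager\cite{FGJ} obtained the same type for an open class of nonsmooth saddle-node bifurcations. Fuhrmann and Wang\cite{FW} proved that the measure is rectifiable, so that $D_1=1$, for a class of forced circle diffeomorphisms.

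Noninteger scaling has been reported numerically for fractalizing tori.\cite{NK} Nandi \emph{et al.}\cite{Nandi} designed aperiodic nonchaotic attractors that appear fractal down to a finite resolution. We know of no earlier proof that the natural measure of a quasiperiodically forced SNA can have a noninteger dimension.

Our results do not conflict with the theorems just cited. Those concern continuous maps with a strictly negative exponent, which many authors include in the definition of an SNA. For forced $C^2$ diffeomorphisms, a negative exponent implies $D_1=1$ by the work of Ledrappier and Young.\cite{LY,FW} Our maps, like those of Ref.~\onlinecite{GM}, are discontinuous and have exponent zero.

The geometric ingredients also have precedents. Graphs built from rapidly growing frequencies were studied by Besicovitch and Ursell\cite{BU} and by Bara\'nski.\cite{Baranski} The separation of the three dimensions by unequal row counts, and the selection of scales in step 5, come from the theory of carpets.\cite{Bedford,McMullen} What is added here is the realization of such graphs as global attractors of a map that changes one digit per step, together with the sharp dynamical and arithmetic limits on doing so.

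\section{Conclusions}

Under quasiperiodic forcing, digit replacement produces globally attracting SNAs whose information, Hausdorff and box dimensions can be prescribed. For every irrational frequency the only constraints are $1\le D_1\le D_H\le D_B\le2$. For frequencies of Roth type, Eq.~(\ref{range}) describes exactly what remains possible at a given rate of attraction and a given complexity of the forcing. For simple forcing the limit is $2-\gamma$ when $0<\gamma<1$, and all three dimensions equal one when $\gamma\ge1$.

Two questions are not settled here. We have not determined the full range of dimensions for simple forcing when $\omega$ is not of Roth type, and Eq.~(\ref{infobound}) is only an upper bound in that case. We also make no claim about whether smooth maps with zero Lyapunov exponent can show the same range.

\begin{thebibliography}{99}

\bibitem{GOPY} C.~Grebogi, E.~Ott, S.~Pelikan, and J.~A. Yorke, Physica D {\bf 13}, 261 (1984).

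\bibitem{DGO} M.~Ding, C.~Grebogi, and E.~Ott, Phys. Lett. A {\bf 137}, 167 (1989).

\bibitem{Jager} T.~J\"ager, Ergodic Theory Dynam. Systems {\bf 27}, 493 (2007), arXiv:math/0402360.

\bibitem{GJ} M.~Gr\"oger and T.~J\"ager, Commun. Math. Phys. {\bf 320}, 101 (2013), arXiv:1111.6574.

\bibitem{FGJ} G.~Fuhrmann, M.~Gr\"oger, and T.~J\"ager, \emph{Non-smooth saddle-node bifurcations II: Dimensions of strange attractors}, arXiv:1412.6054.

\bibitem{FW} G.~Fuhrmann and J.~Wang, \emph{Rectifiability of a class of invariant measures with one non-vanishing Lyapunov exponent}, arXiv:1606.04787.

\bibitem{GM} V.~Garc\'{\i}a-Morales, \emph{Digit replacement: A generic map for nonlinear dynamical systems}, arXiv:1601.03017 (2016).

\bibitem{Khinchin} A.~Ya. Khinchin, \emph{Continued Fractions} (University of Chicago Press, Chicago, 1964).

\bibitem{Roth} K.~F. Roth, Mathematika {\bf 2}, 1 (1955).

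\bibitem{Young} L.-S. Young, Ergodic Theory Dynam. Systems {\bf 2}, 109 (1982).

\bibitem{Falconer} K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications} (Wiley, Chichester, 1990).

\bibitem{Knuth} D.~E. Knuth, \emph{The Art of Computer Programming}, Vol.~4A (Addison-Wesley, 2011), Sec.~7.2.1.1.

\bibitem{Bedford} T.~Bedford, \emph{Crinkly curves, Markov partitions and dimension}, Ph.D. thesis, University of Warwick (1984).

\bibitem{McMullen} C.~McMullen, Nagoya Math. J. {\bf 96}, 1 (1984).

\bibitem{Krieger} W.~Krieger, Ergodic Theory Dynam. Systems {\bf 2}, 195 (1982).

\bibitem{Keller} G.~Keller, Fund. Math. {\bf 151}, 139 (1996).

\bibitem{NK} T.~Nishikawa and K.~Kaneko, Phys. Rev. E {\bf 54}, 6114 (1996).

\bibitem{Nandi} A.~Nandi, S.~K. Bhowmick, S.~K. Dana, and R.~Ramaswamy, \emph{Design strategies for the creation of aperiodic nonchaotic attractors}, arXiv:0907.3993.

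\bibitem{LY} F.~Ledrappier and L.-S. Young, Ann. of Math. {\bf 122}, 540 (1985).

\bibitem{BU} A.~S. Besicovitch and H.~D. Ursell, J. London Math. Soc. {\bf 12}, 18 (1937).

\bibitem{Baranski} K.~Bara\'nski, \emph{On the dimension of graphs of Weierstrass-type functions with rapidly growing frequencies}, arXiv:1105.4960.

\end{thebibliography}
\end{document}
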